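# Fix-Mahonian equidistributions by insertion and cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Han showed that several pairs and triplets of permutation statistics, involving either fixed points or "pixed" points, are equidistributed. We prove their theorems from first principles by means of two short lemmas. The first says that zeros, and likewise fixed points, can be inserted into an increasing factor in exactly one way. The second turns an equidistribution of single statistics into one that also records the set of fixed or pixed points.

## 1. Introduction

Let $[n]:=\{1,\dots,n\}$ and $(a;q)_n:=(1-a)(1-aq)\cdots(1-aq^{n-1})$. For a word $w=x_1\cdots x_n$ with nonnegative integer letters put
$$\mathrm{DES}\,w:=\{i\in[n-1]:x_i>x_{i+1}\},\qquad \mathrm{inv}\,w:=\#\{(i,j):i<j,\ x_i>x_j\}.$$
The number and the sum of the elements of $\mathrm{DES}\,w$ are written $\mathrm{des}\,w$ and $\mathrm{maj}\,w$. For a permutation $\sigma=\sigma(1)\cdots\sigma(n)$ in $\mathfrak S_n$ let $\mathrm{FIX}\,\sigma$ be the set and $\mathrm{fix}\,\sigma$ the number of its fixed points. Also let $\mathrm{IDES}\,\sigma:=\mathrm{DES}\,\sigma^{-1}$ and $\mathrm{imaj}\,\sigma:=\mathrm{maj}\,\sigma^{-1}$. The basic distribution of the subject was computed in [GeRe93].

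**Theorem 1.1** (Gessel, Reutenauer). *We have*
$$\sum_{n\ge0}\frac{u^n}{(t;q)_{n+1}}\sum_{\sigma\in\mathfrak S_n}Y^{\mathrm{fix}\,\sigma}t^{\mathrm{des}\,\sigma}q^{\mathrm{maj}\,\sigma}
=\sum_{s\ge0}t^s\Bigl(1-u\sum_{j=0}^sq^j\Bigr)^{-1}\frac{(u;q)_{s+1}}{(uY;q)_{s+1}}.$$

Foata and Han [FoHa08b] found further statistics distributed like $(\mathrm{fix},\mathrm{maj})$ or $(\mathrm{fix},\mathrm{DES})$. Their results are Theorems 1.2 and 1.3 below, numbered as in their paper. They prove them by composing bijections established elsewhere: the transformations $\Phi$ and $\mathbf F_3$ of [FoHa08a], the bijections of [CHZ97] and [DW93], and the second fundamental transformation as studied in [FS78].

Our aim is a short proof that relies on none of these, nor on any other outside result. Its plan is shown in Fig. 1, where $\sim$ means "is equidistributed on each $\mathfrak S_n$ with". The relations on the left come from an *insertion lemma*, which also gives the links between DEZ and DES, and between maz and maf, when fix is recorded. Both implications come from a *cancellation lemma*.

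$$\begin{array}{ccl}
\mathrm{DEZ}\sim\mathrm{DES}\sim\mathrm{IDES}&\Longrightarrow&(\mathrm{FIX},\mathrm{DEZ},\mathrm{maf})\sim(\mathrm{PIX},\mathrm{IDES},\mathrm{mag})\\[4pt]
\mathrm{mag}\sim\mathrm{imaj}\sim\mathrm{inv}&\Longrightarrow&(\mathrm{PIX},\mathrm{mag})\sim(\mathrm{PIX},\mathrm{inv})
\end{array}$$
$$\text{Fig. 1}$$

Both lemmas have close antecedents. The series $Q$ of Section 2 is Gessel's fundamental quasisymmetric function [Ge84], and its use for the major index goes back to MacMahon [Ma13]. Identities (2.3) and (2.7) are cases of the shuffle theorems of Stanley [St72] and of Garsia and Gessel [GaGe79]. Wachs [Wa89] identified the permutations having a given derangement part with shuffles, so that (2.4) is implicit in her work. Chen and Xu [ChXu08] proved its $q$-specialization by a related argument on labeled partitions. Fixed points are inserted into decreasing blocks in [EFW09], and into increasing blocks, as here, by Steinhardt [Ste09].

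As for cancellation, Désarménien and Wachs [DW88] already compared derangements with desarrangements through a common recurrence, using bijections of Gessel and Macdonald (see also [BCR22]). Ji [Ji26] has recently reproved their theorem with a sign-reversing involution defined by cases.

The contribution of this paper is the reduction of the whole of Theorems 1.2 and 1.3 to the two lemmas, with no necklaces, involutions or recursive transformations to verify. The argument is enumerative. It does not supply the explicit bijections asked for in [FoHa08b, §2].

**1.1. *The shuffles.*** Let $v$ be a word of length $m$ with positive letters, let $n=k+m$, and let $P=\{p_1<\dots<p_k\}\subseteq[n]$. Write $\langle P,v\rangle$ for the word of length $n$ that has zeros at the places in $P$ and the letters of $v$, in order, at the other places. For given $k$ and $v$ these words form the *shuffle class* $\mathrm{Sh}(0^kv)$. Put
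$$\|P\|:=\sum_{r=1}^k(p_r-r),\qquad \mathrm{mafz}\,\langle P,v\rangle:=\|P\|+\mathrm{maj}\,v.$$
A descent of $\langle P,v\rangle$ is either a positive letter followed by a zero, or a descent of $v$ whose two letters have remained adjacent. So there is a function $\Delta_n$ such that
$$\mathrm{DES}\,\langle P,v\rangle=\Delta_n(P,\mathrm{DES}\,v),\qquad \Delta_n(\emptyset,J)=J.\tag{1.1}$$

**1.2. *The fixed decomposition.*** To *reduce* a word with distinct letters is to replace its $r$-th smallest letter by $r$, for each $r$. Deleting the fixed points of $\sigma\in\mathfrak S_n$ and reducing gives a derangement $\mathrm{Der}\,\sigma$. Let $D_m$ be the set of derangements in $\mathfrak S_m$, with $D_0$ consisting of the empty word. Then $\sigma\mapsto(\mathrm{FIX}\,\sigma,\mathrm{Der}\,\sigma)$ is a bijection of $\mathfrak S_n$ onto the pairs $(P,v)$ with $P\subseteq[n]$ and $v\in D_{n-\#P}$. Define
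$$\mathrm{ZDer}\,\sigma:=\langle P,v\rangle,\qquad(\mathrm{DEZ},\mathrm{maz},\mathrm{maf})\,\sigma:=(\mathrm{DES},\mathrm{maj},\mathrm{mafz})\,\mathrm{ZDer}\,\sigma.\tag{1.2}$$

*Example.* For $\sigma=5214376$ we get $P=\{2,4\}$, $v=31254$ and $\mathrm{ZDer}\,\sigma=3010254$. Thus $\mathrm{DEZ}\,\sigma=\{1,3,6\}$, $\mathrm{maz}\,\sigma=10$ and $\mathrm{maf}\,\sigma=3+5=8$.

**1.3. *The pixed decomposition.*** A word with distinct letters is a *desarrangement* [De84] if its longest decreasing left factor has even length. The empty word is one. Let $K_m$ be the set of desarrangements in $\mathfrak S_m$.

Each permutation has exactly one factorization $\sigma=\sigma^p\sigma^d$ with $\sigma^p$ increasing and $\sigma^d$ a desarrangement. Indeed, if $\sigma$ is increasing, then $\sigma^d$ must be empty. Otherwise let $i$ be its first descent. The factor $\sigma^d$ cannot start before place $i$, since it would begin with a rise. It cannot start after place $i+1$, since $\sigma^p$ is increasing. The two remaining choices give initial decreasing factors whose lengths differ by one, so exactly one of them works. In particular $\sigma^d$ is the longest right factor that is a desarrangement, which is how [FoHa08b] defines it.

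Let $\mathrm{PIX}\,\sigma$ be the set and $\mathrm{pix}\,\sigma$ the number of letters of $\sigma^p$, and let $\mathrm{Desar}\,\sigma$ be the reduction of $\sigma^d$. By the uniqueness just proved, $\sigma\mapsto(\mathrm{PIX}\,\sigma,\mathrm{Desar}\,\sigma)$ is a bijection of $\mathfrak S_n$ onto the pairs $(P,\tau)$ with $P\subseteq[n]$ and $\tau\in K_{n-\#P}$. Define
$$\mathrm{ZDesar}\,\sigma:=\langle P,\tau^{-1}\rangle,\qquad \mathrm{mag}\,\sigma:=\|P\|+\mathrm{imaj}\,\tau.$$
With $k=\#P$, one obtains $\sigma^{-1}$ from $\mathrm{ZDesar}\,\sigma$ by adding $k$ to the positive letters and replacing the zeros by $1,\dots,k$ from left to right. This does not change the descent set, so
$$(\mathrm{IDES},\mathrm{imaj},\mathrm{mag})\,\sigma=(\mathrm{DES},\mathrm{maj},\mathrm{mafz})\,\mathrm{ZDesar}\,\sigma.\tag{1.3}$$

*Example.* For $\sigma=2431576$ we get $P=\{2,4\}$, $\tau=21354$, $\mathrm{ZDesar}\,\sigma=2010354$ and $\sigma^{-1}=4132576$. Thus $\mathrm{IDES}\,\sigma=\{1,3,6\}$ and $\mathrm{mag}\,\sigma=3+5=8$.

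**Theorem 1.2** (Foata, Han). *The following equidistributions hold.*

1. $(\mathrm{fix},\mathrm{maj})\sim(\mathrm{fix},\mathrm{maf})\sim(\mathrm{fix},\mathrm{maz})\sim(\mathrm{pix},\mathrm{mag})\sim(\mathrm{pix},\mathrm{inv})\sim(\mathrm{pix},\mathrm{imaj})$.
2. $(\mathrm{FIX},\mathrm{maf})\sim(\mathrm{PIX},\mathrm{mag})\sim(\mathrm{PIX},\mathrm{inv})$.
3. $(\mathrm{fix},\mathrm{DEZ})\sim(\mathrm{fix},\mathrm{DES})\sim(\mathrm{pix},\mathrm{IDES})$.
4. $(\mathrm{FIX},\mathrm{DEZ})\sim(\mathrm{PIX},\mathrm{IDES})$.

**Theorem 1.3** (Foata, Han). *The following equidistributions hold.*

1. $(\mathrm{fix},\mathrm{maf},\mathrm{Der})\sim(\mathrm{fix},\mathrm{maz},\mathrm{Der})$.
2. $(\mathrm{pix},\mathrm{mag},\mathrm{Desar})\sim(\mathrm{pix},\mathrm{imaj},\mathrm{Desar})$.

*Moreover, the maps whose definitions are recalled in §3.3 satisfy*
$$\mathrm{dw}\circ\mathbf F_3=\mathbf F_3\circ\mathrm{dw},\qquad \mathrm{DW}^{\rm loc}\circ\mathrm F_3=\mathrm F_3'\circ\mathrm{DW}^{\rm loc}.\tag{1.4}$$

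## 2. The two lemmas

**2.1. *The insertion lemma.*** A *cutting* of a word $w$ of length $n$ is a factorization $w=\cdots w_2w_1w_0$ into possibly empty factors. Its *weight* is $\prod_j z_j^{|w_j|}$, where $z_0,z_1,\dots$ are commuting variables and $|w_j|$ is the length of $w_j$. A cutting is *monotone* if all its factors are nondecreasing. Let $Q(w)$ be the sum of the weights of the monotone cuttings of $w$.

Record a cutting by the word $c=c_1\cdots c_n$, where $c_i$ is the index of the factor containing the $i$-th letter. Then
$$Q(w)=\sum z_{c_1}\cdots z_{c_n}\qquad(c_1\ge\dots\ge c_n\ge0,\quad \mathrm{DES}\,w\subseteq\mathrm{DES}\,c).\tag{2.1}$$

We need two consequences. First, for a finite set $W$ of words of length $n$, *the sum $\sum_{w\in W}Q(w)$ determines the distribution of* DES *on $W$.* Indeed, each $J\subseteq[n-1]$ is the descent set of some nonincreasing $c$. The coefficient of $z_{c_1}\cdots z_{c_n}$ then counts the $w\in W$ with $\mathrm{DES}\,w\subseteq J$, and inclusion-exclusion applies.

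Second, put $c_{n+1}:=0$ and $d_i:=c_i-c_{i+1}$. The conditions in (2.1) say that $d_i\ge1$ for $i\in\mathrm{DES}\,w$ and $d_i\ge0$ otherwise. As $\sum c_i=\sum i\,d_i$, we get
$$Q(w)\big|_{z_j=q^j}=\frac{q^{\mathrm{maj}\,w}}{(q;q)_n}.\tag{2.2}$$

**Lemma 2.1** (insertion). *For each $k\ge0$ and each word $v$ with positive letters,*
$$\sum_{w\in\mathrm{Sh}(0^kv)}Q(w)=Q(0^k)\,Q(v).\tag{2.3}$$
*If $v$ is a derangement, then also*
$$\sum_{\mathrm{fix}\,\sigma=k,\ \mathrm{Der}\,\sigma=v}Q(\sigma)=Q(0^k)\,Q(v).\tag{2.4}$$

*Proof.* To choose $w\in\mathrm{Sh}(0^kv)$ together with a cutting is to choose

- a cutting $\cdots0^{k_1}0^{k_0}$ of $0^k$, necessarily monotone;
- a cutting $\cdots v_1v_0$ of $v$;
- for each $j$, a shuffle $w_j$ of $0^{k_j}$ and $v_j$.

The weight of the cutting of $w$ is the product of the weights of the other two. Now $w_j$ is nondecreasing if and only if $v_j$ is nondecreasing and the zeros come first. So each pair of monotone cuttings of $0^k$ and $v$ arises exactly once, which is (2.3).

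Next let $v=y_1\cdots y_m$ be a derangement. The map $\sigma\mapsto w=\mathrm{ZDer}\,\sigma$ sends the permutations in (2.4) bijectively onto $\mathrm{Sh}(0^kv)$. Cut $\sigma=\cdots\sigma_1\sigma_0$ at the same places as $w$. Give each letter $y_r$ the sign of $y_r-r$, and each zero the sign $0$. Reduction relabels places and values by the same increasing map, so the $i$-th letter of $w$ has the sign of $\sigma(i)-i$. We claim:

> $\sigma_j$ is increasing if and only if $v_j$ is increasing and the signs along $w_j$ come in the order $-\cdots-\,0\cdots0\,+\cdots+$ (each group possibly empty).

The condition is necessary, because $\sigma(i)-i$ is nondecreasing along an increasing factor. Conversely, assume it, and let $i,i+1$ be two places of the factor. If neither is fixed, then $\sigma(i)<\sigma(i+1)$ because $v_j$ is increasing. If one of them is fixed, the order of the signs gives $\sigma(i)\le i<i+1\le\sigma(i+1)$. This proves the claim.

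When $v_j$ is increasing, $y_r-r$ is nondecreasing and nonzero along it, so its signs read $-\cdots-\,+\cdots+$. Exactly one shuffle $w_j$ then satisfies the condition, namely the one with all its zeros between the two groups. Again each pair of monotone cuttings arises exactly once, which is (2.4). ∎

*Example.* Cut $v=31254$ as $3\,|\,125\,|\,4$, with signs $+\,|\,{-}{-}{+}\,|\,-$, and insert one zero into each of the last two factors. For (2.3) the result is $3\,|\,0125\,|\,04$. For (2.4) it is $3\,|\,1205\,|\,40$, which encodes $\sigma=3\,|\,1246\,|\,57$.

The left sides of (2.3) and (2.4) are equal. Among the permutations with given fix and Der, the first determines the distribution of DEZ and the second that of DES. This gives the following.

**Corollary 2.2.** $(\mathrm{fix},\mathrm{DEZ},\mathrm{Der})\sim(\mathrm{fix},\mathrm{DES},\mathrm{Der})$.

**2.2. *The major index.*** We begin with a classical computation, included for completeness. Let $n=k+m$. Write $\sigma\in\mathfrak S_n$ as $\sigma'\sigma''$, and let $P=\{p_1<\dots<p_k\}$ be the set of letters of $\sigma'$. Since $p_r$ exceeds exactly $p_r-r$ letters of $\sigma''$,
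$$\mathrm{inv}\,\sigma=\|P\|+\mathrm{inv}\,\sigma'+\mathrm{inv}\,\sigma''.\tag{2.5}$$
Hence $I_n:=\sum_{\sigma\in\mathfrak S_n}q^{\mathrm{inv}\,\sigma}$ satisfies $I_n=I_kI_m\sum_Pq^{\|P\|}$. The case $k=1$ gives $I_n=(1+q+\dots+q^{n-1})I_{n-1}$, so that $I_n=(q;q)_n/(1-q)^n$. The general case then reads
$$\sum_{P\subseteq[n],\ \#P=k}q^{\|P\|}=\frac{(q;q)_n}{(q;q)_k(q;q)_m}.\tag{2.6}$$

Now put $z_j=q^j$ in (2.3), with $v$ of length $m$. By (2.2) and (2.6),
$$\sum_{w\in\mathrm{Sh}(0^kv)}q^{\mathrm{maj}\,w}=\frac{(q;q)_n}{(q;q)_k(q;q)_m}\,q^{\mathrm{maj}\,v}=\sum_{w\in\mathrm{Sh}(0^kv)}q^{\mathrm{mafz}\,w}.\tag{2.7}$$

Subtracting 1 from every letter turns $\mathfrak S_n$ into the disjoint union of the classes $\mathrm{Sh}(0^1v)$ with $v\in\mathfrak S_{n-1}$. So by (2.7) the polynomials $\sum_{\sigma\in\mathfrak S_n}q^{\mathrm{maj}\,\sigma}$ obey the same recurrence as $I_n$, with the same initial value 1. This is MacMahon's theorem. We record both results.

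**Corollary 2.3.** *The statistics* maj *and* mafz *are equidistributed on every shuffle class. Also* $\mathrm{maj}\sim\mathrm{inv}$.

**2.3. *The cancellation lemma.*** Let $A_m$ and $B_m$ $(m\ge0)$ be finite sets, carrying statistics $\alpha$ and $\beta$ respectively. Let $R_n(P,x)$ be any function of a subset $P\subseteq[n]$ and a value $x$ of these statistics, such that $R_n(\emptyset,x)=x$.

**Lemma 2.4** (cancellation). *Suppose that for every $n\ge0$ the multisets*
$$\{R_n(P,\alpha(a)):P\subseteq[n],\ a\in A_{n-\#P}\},\qquad\{R_n(P,\beta(b)):P\subseteq[n],\ b\in B_{n-\#P}\}$$
*are equal. Then for every $n$ the distribution of $\alpha$ on $A_n$ is that of $\beta$ on $B_n$.*

*Proof.* By induction on $n$, each nonempty $P$ contributes the same elements to both multisets. Remove them. What remains is the contribution of $P=\emptyset$, that is, the values of $\alpha$ on $A_n$ and those of $\beta$ on $B_n$. ∎

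## 3. The proofs of the theorems

**3.1. *The triplets.*** The map ZDer sends the permutations with given fix and Der bijectively onto one shuffle class. The map ZDesar does the same for the permutations with given pix and Desar. By (1.2) and (1.3), parts (1) and (2) of Theorem 1.3 are therefore both instances of Corollary 2.3.

**3.2. *The pairs.*** Apply Lemma 2.4 with
$$A_m=D_m,\quad\alpha=\mathrm{DES},\qquad B_m=K_m,\quad\beta=\mathrm{IDES},\qquad R_n=\Delta_n.$$
By (1.1)–(1.3) the two multisets consist of the values of DEZ and of IDES on $\mathfrak S_n$. They are equal, since $\mathrm{DEZ}\sim\mathrm{DES}$ by Corollary 2.2 and $\mathrm{DES}\sim\mathrm{IDES}$ by taking inverses. We obtain the Désarménien–Wachs identity
$$\#\{v\in D_m:\mathrm{DES}\,v=J\}=\#\{\tau\in K_m:\mathrm{IDES}\,\tau=J\}.\tag{3.1}$$

The triplet $\bigl(P,\ \Delta_n(P,J),\ \|P\|+\sum_{j\in J}j\bigr)$ is the value of $(\mathrm{FIX},\mathrm{DEZ},\mathrm{maf})$ when the fixed decomposition is $(P,v)$ with $\mathrm{DES}\,v=J$. It is also the value of $(\mathrm{PIX},\mathrm{IDES},\mathrm{mag})$ when the pixed decomposition is $(P,\tau)$ with $\mathrm{IDES}\,\tau=J$. So (3.1) gives
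$$(\mathrm{FIX},\mathrm{DEZ},\mathrm{maf})\sim(\mathrm{PIX},\mathrm{IDES},\mathrm{mag}).\tag{3.2}$$

Next let $\sigma$ have pixed decomposition $(P,\tau)$. The definition of mag, and (2.5) applied to $\sigma^p\sigma^d$, give
$$\mathrm{mag}\,\sigma=\|P\|+\mathrm{imaj}\,\tau,\qquad\mathrm{inv}\,\sigma=\|P\|+\mathrm{inv}\,\tau.\tag{3.3}$$
We have $\mathrm{mag}\sim\mathrm{imaj}$ by §3.1, $\mathrm{imaj}\sim\mathrm{maj}$ by taking inverses, and $\mathrm{maj}\sim\mathrm{inv}$ by Corollary 2.3. So Lemma 2.4 applies with
$$A_m=B_m=K_m,\qquad\alpha=\mathrm{imaj},\quad\beta=\mathrm{inv},\qquad R_n(P,x)=\|P\|+x.$$
Thus imaj and inv are equidistributed on each $K_m$, and by (3.3)
$$(\mathrm{PIX},\mathrm{mag})\sim(\mathrm{PIX},\mathrm{inv}).\tag{3.4}$$

Theorem 1.2 can now be read off. Part (4) is contained in (3.2). Part (3) follows from (4) and Corollary 2.2. Part (2) follows from (3.2) and (3.4). Finally, (3) and (2) respectively give
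$$(\mathrm{fix},\mathrm{maz})\sim(\mathrm{fix},\mathrm{maj})\sim(\mathrm{pix},\mathrm{imaj}),\qquad(\mathrm{fix},\mathrm{maf})\sim(\mathrm{pix},\mathrm{mag})\sim(\mathrm{pix},\mathrm{inv}).$$
These two chains are joined by $(\mathrm{fix},\mathrm{maz})\sim(\mathrm{fix},\mathrm{maf})$, from §3.1. This proves (1). ∎

**3.3. *The commutative diagram.*** All the equidistributions are now proved. The remaining assertion (1.4) concerns particular maps, and only their definitions are needed.

Let $\mathrm{DW}:D_m\to K_m$ $(m\ge0)$ be bijections such that $\mathrm{IDES}\,\mathrm{DW}(v)=\mathrm{DES}\,v$. They exist by (3.1), and any choice will do, that of [DW93] included. For a derangement $v$ put $\mathrm{dw}\langle P,v\rangle:=\langle P,\mathrm{DW}(v)^{-1}\rangle$.

The map $\mathbf F_3$ of [FoHa08a, §4] fixes the empty word. For a word $w$ and a letter $b$, one obtains $\mathbf F_3(wb)$ by modifying $\mathbf F_3(w)$ as follows and then appending $b$. Let $a$ be the last positive letter of $w$.

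- If there is no such letter, or if $a\le b$, make no change.
- If $a>b$ and $w$ ends with $0$, move the final zero to the front.
- If $a>b$ and $w$ ends with $a$, exchange each maximal run of zeros with the letter that follows it.

These maps are carried over to permutations by
$$\mathrm{DW}^{\rm loc}:=\mathrm{ZDesar}^{-1}\circ\mathrm{dw}\circ\mathrm{ZDer},$$
$$\mathrm F_3:=\mathrm{ZDer}^{-1}\circ\mathbf F_3\circ\mathrm{ZDer},\qquad\mathrm F_3':=\mathrm{ZDesar}^{-1}\circ\mathbf F_3\circ\mathrm{ZDesar}.$$
In the cube of [FoHa08b, Fig. 2] these definitions are the four lateral faces, and the identities (1.4) are the top and bottom faces.

When $\mathbf F_3\langle P,v\rangle$ is computed, the inequality $a>b$ holds exactly if $b=0$ or $ab$ is a descent of $v$. The modifications only displace zeros, without regard to the values of the other letters. Hence
$$\mathbf F_3\langle P,v\rangle=\langle P',v\rangle,\quad\text{where }P'\text{ depends only on }n,\ P\text{ and }\mathrm{DES}\,v.\tag{3.5}$$
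Now $v$ and $\mathrm{DW}(v)^{-1}$ have the same descent set. So $\mathrm{dw}\circ\mathbf F_3$ and $\mathbf F_3\circ\mathrm{dw}$ both send $\langle P,v\rangle$ to $\langle P',\mathrm{DW}(v)^{-1}\rangle$. This is the first identity in (1.4). Composing it with $\mathrm{ZDesar}^{-1}$ on the left and $\mathrm{ZDer}$ on the right gives the second, and completes the proof of Theorem 1.3. ∎

*Remark.* Corollary 2.3 by itself provides a bijection of each shuffle class that satisfies (3.5) and carries maj to mafz. Both statistics depend only on $n$, $P$ and $\mathrm{DES}\,v$, so it is enough to choose a matching $P\mapsto P'$ once for each triplet $(n,k,\mathrm{DES}\,v)$. Any such bijection makes the cube commute.

**3.4. *The generating function.*** Theorem 1.1 has not been used, but it also follows from the insertion lemma. Let $D$ be the sum of $Q(v)$ over all derangements. By (2.4),
$$\sum_{n\ge0}\sum_{\sigma\in\mathfrak S_n}Y^{\mathrm{fix}\,\sigma}Q(\sigma)=D\prod_j(1-Yz_j)^{-1}.$$
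A permutation with a monotone cutting amounts to an arbitrary assignment of a factor index to each of the letters $1,\dots,n$. So for $Y=1$ the left side equals $(1-\sum_jz_j)^{-1}$. This determines $D$, and the series is
$$\Bigl(1-\sum_jz_j\Bigr)^{-1}\prod_j\frac{1-z_j}{1-Yz_j}.$$
Put $z_j=uq^j$ for $j\le s$ and $z_j=0$ for $j>s$, multiply by $t^s$, and sum over $s\ge0$. The computation of (2.2), with the additional difference $d_0:=s-c_1\ge0$, turns $Q(\sigma)$ into $u^nt^{\mathrm{des}\,\sigma}q^{\mathrm{maj}\,\sigma}/(t;q)_{n+1}$. The result is Theorem 1.1. ∎
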